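\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

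\begin{document}

\title[Tangent algebras of hexagonal loops]{Tangent algebras of hexagonal loops have no finite basis of identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local analytic loop is hexagonal if all its isotopes satisfy $x^2x=xx^2$. Such a loop is determined by a tangent algebra with operations of degree at most four. We consider the problem of defining these algebras by identities, as is done for Lie, Malcev and Bol algebras, and prove that no finite system suffices. For every $n\ge6$ we construct an algebra of dimension $n-1$ that satisfies all their multilinear identities of degree other than $n$ and is not tangent to a hexagonal loop. The proof rests on an associative algebra that is related to the internal product of a non-associative descent algebra. We also show that sixteen identities and their iterated derivatives form a complete system, for which Lie's third theorem holds.
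\end{abstract}
\maketitle

\section{Introduction}

The classical closure conditions for three-webs single out groups, Moufang loops, Bol loops and hexagonal loops, in increasing order of generality \cite{AS}. In the first three cases, local analytic loops correspond to the finite-dimensional algebras of a variety defined by finitely many identities: Lie algebras, Malcev algebras and Bol algebras. A survey can be found in \cite{AG}.

The study of the last case, also called monoassociative, goes back to Chern, who characterized multidimensional hexagonal webs by their curvature in 1936 \cite{Ch}. Shelekhov proved that such a web is determined by four tensors at a point \cite{Sh}. Mikheev showed that three suffice and analyzed the integrability conditions \cite{Mi}. Thus a hexagonal loop has a tangent algebra with finitely many operations, and one asks for the identities that define these algebras. This problem is posed in \cite{BH} and is the subject of \cite{BM}. There Bremner and Madariaga take the free power-associative algebra as a model, compute its identities of low degree in these operations, and find a new one in degree five.

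We show that there is no finite answer. A new identity, in two variables, is needed in every degree $n\ge6$, and no other choice of finitely many generating operations gives a finite basis. The identities can nevertheless be described: they are generated from sixteen identities by two derivations.

A related construction appears in P\'erez-Izquierdo's work on non-associative descent algebras \cite{PI}. He imposes loop identities on a free bialgebra and observes that the resulting non-associative object carries an \emph{associative} internal product, given by composition of natural operators. For hexagonal loops we define an associative algebra $\cU$, whose product can be expressed by this internal product, and find a presentation of it. The finite basis problem is then decided by the coefficient of a single word in a free associative algebra.

Section~2 fixes the notation. Section~3 describes the operad that controls hexagonal loops, and includes algebraic proofs of the theorems of Chern and Shelekhov in the form that we need. Section~4 gives the complete system of identities and integrates the algebras that satisfy it (Theorem~\ref{thm:lie}). It follows the classical scheme of prolongation, so it may overlap with the analysis in \cite{Mi}, which we know only from its summary and from \cite{BM}. The main new results are the presentation of $\cU$ in Section~5 (Theorem~\ref{thm:U}) and the absence of a finite basis in Section~6 (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The examples are written out in an appendix.

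\section{Notation relative to operads, bialgebras and isotopes}

The base field is $\RR$. We view an operad $\cP$ as the family of spaces $\cP[X]$ of multilinear elements in finite nonempty sets $X$ of variables, with $\cP[\{x\}]=\RR x$. Substitution is written $f|_{x=g}$. Expressions with repeated variables are read in a free $\cP$-algebra. An element is \emph{decomposable} if it is a linear combination of elements $f|_{x=g}$ with $f,g$ of degree at least two. For $|X|\ge2$, we write $\overline{\cP}[X]$ for $\cP[X]$ modulo decomposable elements.

A \emph{derivation} $D$ of $\cP$ is a family of linear maps $D_z\colon\cP[X]\to\cP[X\sqcup\{z\}]$, compatible with renaming variables, such that
\[
D_z(f|_{x=g})=(D_zf)|_{x=g}+f|_{x=D_zg}.
\]
We put $D_gf:=(D_zf)|_{z=g}$. Derivations preserve decomposable elements, and they can be prescribed equivariantly on the generators of a free operad.

Let $\Mag$ be the free operad on a product $xy$, and put $[x,y]:=xy-yx$ and $(x,y,z):=(xy)z-x(yz)$. The elements of $\Mag$ that are primitive when the variables are primitive form the Sabinin operad $\cS$ \cite{SU}. It contains the commutator, the associator and
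\begin{equation}\label{eq:quat}
\begin{aligned}
\langle w,x,y,z\rangle&:=(wx,y,z)-w(x,y,z)-x(w,y,z),\\
\{x,y,z,w\}&:=(x,y,zw)-(x,y,z)w-(x,y,w)z.
\end{aligned}
\end{equation}

A \emph{bialgebra} $H$ is unital, not necessarily associative, and isomorphic as a coalgebra to the symmetric coalgebra on $V=\Prim H$. Bialgebras are equivalent to formal loops, and the distributions at the unit of a local analytic loop form a bialgebra \cite[Section 2]{MP}. The \emph{tangent algebra} of the loop is $V$ with the four operations above.

Let $\Lambda=\RR\oplus\fm$ be a finite-dimensional commutative local algebra. We freely enlarge $\Lambda$ by elements $\epsilon$ with $\epsilon^2=0$. A \emph{$\Lambda$-product} is a $\Lambda$-bilinear product $\mu$ on $\Lambda\otimes H$, with unit $1$, that is a coalgebra morphism and reduces to the product of $H$ modulo $\fm$. It makes the set $G(\Lambda)$ of group-like elements of $1+\fm\otimes H$ a loop. Successive approximation modulo the powers of $\fm$ shows that
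\[
\exp\colon\fm\otimes V\to G(\Lambda),\qquad \exp x:=\sum_k\frac{x^k}{k!},\quad x^{k+1}:=x^kx,
\]
is bijective. Its inverse is $\log$. The evaluation of $f\in\Mag$ by means of $\mu$ is denoted by $f^\mu$.

Multiplication by $g\in G(\Lambda)$ is a coalgebra automorphism, so we obtain new $\Lambda$-products
\[
\mu^L_g(u,v):=g\backslash((gu)v),\qquad \mu^R_g(u,v):=(u(vg))/g.
\]
Directly from the definitions,
\begin{equation}\label{eq:compose}
(\mu^L_g)^L_k=\mu^L_{gk},\qquad(\mu^R_g)^R_k=\mu^R_{kg}.
\end{equation}
The products $\mu^L_g$ and $\mu^R_g$ are isomorphic to $u(g\backslash v)$ and $(u/g)v$. Hence, by iterating the two constructions, we get exactly the loop isotopes of $G(\Lambda)$, up to isomorphism.

A loop is \emph{hexagonal} if all its principal isotopes $u*v=(u/k)(g\backslash v)$ satisfy $(u*u)*u=u*(u*u)$. We call $H$ hexagonal if all the loops $G(\Lambda)$ are hexagonal under the product of $H$. The condition is an identity in $g,k,u$ and can be tested on Taylor series. Thus a local analytic loop is hexagonal if and only if its bialgebra is. A \emph{hexagonal identity} is an identity in the four operations that holds in the tangent algebras of all hexagonal local analytic loops.

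\section{A controlling operad $\cT$ for hexagonal loops}

\subsection{The derivations $L$ and $R$}
Define derivations of $\Mag$ by
\[
L_z(xy):=(z,x,y),\qquad R_z(xy):=-(x,y,z).
\]
They describe infinitesimal isotopies. If $z$ is primitive and $g=1+\epsilon z$, then
\begin{equation}\label{eq:inf}
f^{\mu^L_g}=f^\mu+\epsilon(L_zf)^\mu,\qquad f^{\mu^R_g}=f^\mu+\epsilon(R_zf)^\mu .
\end{equation}
Applied to a free bialgebra, this shows that $L$ and $R$ preserve $\cS$. The relations below are an algebraic form of the structure equations of Chern and Akivis \cite{Ch,AS}, with $L$ and $R$ as covariant derivatives.

\begin{definition}
A \emph{web operad} is an operad with derivations $L,R$ and elements $[x,y]=-[y,x]$ and $(x,y,z)$ such that:
\begin{itemize}
\item[(W1)] $[L_w,L_z]=L_{[w,z]}$, $[R_w,R_z]=R_{[z,w]}$ and, for $f$ in the variables $X$,
\[
[R_z,L_w]f=(w,f,z)-\sum_{x\in X}f|_{x=(w,x,z)};
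\]
\item[(W2)] $L_z[x,y]=(z,x,y)-(z,y,x)$ and $R_z[x,y]=(y,x,z)-(x,y,z)$;
\item[(W3)] $L_w(z,x,y)-L_z(w,x,y)=([w,z],x,y)$ and\\ $R_w(x,y,z)-R_z(x,y,w)=(x,y,[z,w])$;
\item[(W4)] $\sum_{\rm cyclic}[[x,y],z]=\sum_{\pi}\sgn(\pi)\,(\pi x,\pi y,\pi z)$, where $\pi$ permutes $x,y,z$.
\end{itemize}
\end{definition}

Both sides of each relation in (W1) obey the Leibniz rule, so (W1) can be checked on generators. The Teichm\"uller identity
\[
(wx,y,z)-(w,xy,z)+(w,x,yz)=w(x,y,z)+(w,x,y)z
\]
gives
\begin{equation}\label{eq:LR}
L_w(x,y,z)=\langle w,x,y,z\rangle,\qquad R_w(x,y,z)=\{x,y,z,w\}.
\end{equation}
By \eqref{eq:quat}, this implies (W3) and the first two relations of (W1) on $xy$. Likewise
\[
[R_z,L_w](xy)=\{w,x,y,z\}+\langle w,x,y,z\rangle=(w,xy,z)-(w,x,z)y-x(w,y,z).
\]
Relation (W2) is immediate, and (W4) is the Akivis identity. Hence $\Mag$ and $\cS$ are web operads.

Write $\sym(x_1,\dots,x_k)$ for the average of the left-normed products of $x_1,\dots,x_k$ in all orders. The last assertion below is the Poincar\'e--Birkhoff--Witt theorem of \cite{SU}, which the proof recovers.

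\begin{theorem}\label{thm:initial}
The operad $\cS$ is the initial web operad, and it is free as an operad. The map $\sym$ identifies the symmetric coalgebra on a free $\cS$-algebra with the free unital non-associative algebra on the same generators.
\end{theorem}

\begin{proof}
Let $\cS'$ be the initial web operad, defined by generators and relations, and let $\cP$ be its image in $\cS$.

\emph{Step 1: $\dim\overline{\cS'}[X]\le2^n-3$ for $n=|X|\ge2$.} This is clear for $n=2$, and follows from (W2) and (W4) for $n=3$. Modulo decomposables, all $L_w,R_z$ commute, so we may write $L_A,R_C$ for products over sets of variables. If $X=A\sqcup\{y\}\sqcup C$ with $x\in A$ and $z\in C$, put
\[
\beta(A,y):=L_{A\setminus x}R_{C\setminus z}(x,y,z).
\]
By (W3) its class does not depend on $x,z$. By (W2) these classes span $\overline{\cS'}[X]$ for $n\ge3$.

Identify the subsets of $X$ with the vertices of the $n$-cube. Let $K$ be the complex of faces that contain neither the vertex $\emptyset$ nor the vertex $X$. Then $\beta(A,y)$ is indexed by the edge of $K$ from $A$ to $A\cup y$. If $X=A\sqcup\{x,y\}\sqcup C$ with $A,C\ne\emptyset$, we compute $L_AR_C[x,y]$ by the two rules in (W2) and get
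\[
\beta(A,x)-\beta(A,y)=\beta(A\cup y,x)-\beta(A\cup x,y).
\]
Thus $\beta$ vanishes on the boundary of each square of $K$. Radial projection from the two deleted vertices retracts the twice punctured boundary of the cube onto $K$, so $K$ has the homotopy type of $S^{n-2}$. For $n\ge4$ it is connected and $H_1(K)=0$. Its $1$-chains modulo boundaries therefore have dimension $(2^n-2)-1$.

\emph{Step 2: the elements $\sym(g_1,\dots,g_k)$ with $g_i\in\cP$ span $\Mag$.} Let $N[X]$ be spanned by the elements $m|_{x=g}$, where $m$ is a monomial, possibly $x$, and $g\in\cP$ has degree at least two. We claim that all monomials in $\Mag[X]$ are congruent modulo $N[X]$.

Define a linear map by $\sigma(m_1m_2):=[A]$, a formal symbol for the set $A$ of variables of $m_1$. By induction on the degree, $\ker\sigma\subseteq N[X]$. Any derivative has coefficient sum zero, so for $m_1m_2$ in the variables $Y$,
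\[
\sigma L_z(m_1m_2)=[A\cup z]-[\{z\}],\qquad \sigma R_z(m_1m_2)=[A]-[Y].
\]
The second terms cancel on elements of coefficient sum zero. Hence $\sigma\beta(A,y)=[A\cup y]-[A]$, for any order of the derivations. The claim follows from the connectedness of $K$ for $n\ge3$, and from the commutator for $n=2$. Thus $\Mag[X]=\RR\sym(X)+N[X]$, and Step~2 follows by induction on $|X|$.

\emph{Step 3: counting.} Let $M,P,P'$ be the exponential generating series of $\Mag,\cP,\cS'$. Let $\Phi$ be that of a free operad with a space of generators of dimension $2^n-3$ in each degree $n\ge2$. Then
\[
\Phi=t+\sum_{n\ge2}(2^n-3)\frac{\Phi^n}{n!},\qquad\text{that is,}\qquad e^\Phi-1=t+(e^\Phi-1)^2 .
\]
Since $M=t+M^2$, we have $e^\Phi-1=M$. Steps 1 and 2 give, coefficientwise, $P\le P'\le\Phi$ and $M\le e^P-1$. All these inequalities are therefore equalities. So $\cS'\cong\cP$ is free and $\sym$ is bijective. It is a coalgebra map because $\Delta(x^k)=\sum\binom ki x^i\otimes x^{k-i}$ for primitive $x$. Comparing primitive elements gives $\cP=\cS$.
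\end{proof}

In particular, for an $\cS$-algebra $V$, the enveloping algebra $U(V)=\RR1\oplus(\Mag\circ_{\cS}V)$ is a bialgebra with $\Prim U(V)=V$, as proved in \cite{P07}.

\subsection{The operad $\cT$}
Let $h:=\sum_\pi(\pi x,\pi y,\pi z)$ be the linearization of $(x,x,x)$. Let $\cJ$ be the ideal of $\cS$ generated by $h$ and its iterated derivatives, and put $\cT:=\cS/\cJ$. By Theorem~\ref{thm:initial}, $\cT$ is initial among web operads with $h=0$. The next result is a formal version of Chern's criterion.

\begin{proposition}\label{prop:chern}
A bialgebra $H$ is hexagonal if and only if $V=\Prim H$ is a $\cT$-algebra.
\end{proposition}

\begin{proof}
Let $H$ be hexagonal. Form successive isotopes by $1+\epsilon_1z_1,\dots,1+\epsilon_kz_k$, on any sequence of sides, and let $g=\exp(tx)$ with $t^4=0$. In the last isotope $0=(g,g,g)=t^3(x,x,x)$. By \eqref{eq:inf}, the coefficient of $t^3\epsilon_1\cdots\epsilon_k$ is an arbitrary iterated derivative of $(x,x,x)$. Hence $\cJ$ vanishes on $V$.

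Conversely, call a $\Lambda$-product $\mu$ \emph{good} if $f^\mu$ vanishes on $\Lambda\otimes V$ for all $f\in\cJ$. The operad $\cS$ is generated by the commutator, the associator and its iterated derivatives. For a good product these vanish when all arguments equal one primitive $x$, and so does every element of $\cS$ of degree at least two. By Step~2 above, all monomials of a given degree in $x$ coincide. Thus $x$ generates an associative algebra. Every $g\in G(\Lambda)$ is an exponential, so $g^2g=gg^2$.

It remains to show that isotopes of good products are good. Let $g_t=\exp(tz)$ with $z\in\fm\otimes V$; this is a polynomial in the real parameter $t$. We have $g_{t+\epsilon}=g_t(1+\epsilon z)=(1+\epsilon z)g_t$. For $\mu_t=\mu^L_{g_t}$, formulas \eqref{eq:compose} and \eqref{eq:inf} give
\begin{equation}\label{eq:flow}
\frac{d}{dt}f^{\mu_t}=(L_zf)^{\mu_t},
\end{equation}
and similarly on the right. Since $\cJ$ is stable under $L$ and $R$, Taylor's formula completes the proof.
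\end{proof}

\begin{proposition}[Shelekhov]\label{prop:gen}
The four operations generate $\cT$.
\end{proposition}

\begin{proof}
Derivations preserve decomposables, so by \eqref{eq:LR} it suffices to show that $\overline{\cT}[X]=0$ for $|X|=5$. Since $H_1(K)=0$, a linear form on this space is given by $\beta(A,y)\mapsto f(A\cup y)-f(A)$ for a function $f$ on the vertices of $K$. The second derivatives of $h$ give
\[
\sum_{t\in T}f(A\cup t)=\sum_{t\in T}f\bigl(A\cup(T\setminus t)\bigr)\qquad(|T|=3,\ A\subseteq X\setminus T).
\]
Write $f_i,f_{ij}$ for the values on $\{i\},\{i,j\}$, and $f^i,f^{ij}$ for the values on their complements.

For $A=\emptyset$, the equation says that $g_{ij}:=f_{ij}-\frac12(f_i+f_j)$ sums to zero on each triangle. The combination of triangles $ijk+ijl-ikl-jkl$ gives $g_{ij}=g_{kl}$ for disjoint pairs. The Petersen graph is connected, so $g$ is constant, and hence zero. In the same way, $A=X\setminus T$ gives $f^{ij}=\frac12(f^i+f^j)$.

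For $X\setminus T=\{l,m\}$ and $A=\{l\}$ we now obtain
\[
2f_l+f^l+\sum_if_i=f_m+2f^m+\sum_if^i\qquad(l\ne m).
\]
Thus $2f_l+f^l$ and $f_l+2f^l$ do not depend on $l$. So $f_l=u$ and $f^l=u'$ are constant, and $7u+u'=u+7u'$. Therefore $f$ is constant and the linear form is zero.
\end{proof}

\section{A complete system of identities and Lie's third theorem}

Let $\cF$ be the free operad on four symbols $[\,,]$, $(\,,,)$, $\langle\,,,,\rangle$, $\{\,,,,\}$, the first one skew-symmetric. We lift $L$ and $R$ along the surjection $\cF\to\cT$. On the first two generators we use (W2) and \eqref{eq:LR}. For each derivative of a quaternary generator we fix an expression in the four operations; it is found by the finite elimination in Proposition~\ref{prop:gen}, and the choice does not matter.

Let $\mathcal B\subset\cF$ consist of $h$, (W3), (W4), and the three relations (W1) applied to the four generators. These are sixteen identities of degree at most six.

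\begin{theorem}\label{thm:lie}
The hexagonal identities are those of $\cT$, and $\mathcal B$ together with its iterated derivatives is a basis for them. Every finite-dimensional algebra satisfying them is the tangent algebra of a hexagonal local analytic loop, unique up to local isomorphism.
\end{theorem}

We first deal with convergence.

\begin{lemma}\label{lem:conv}
If $V$ is a finite-dimensional $\cT$-algebra, then the series $F(x,y)=\log(\exp x\exp y)$ of $U(V)$ converges near $(0,0)$.
\end{lemma}

\begin{proof}
Let $Z$ be the finite-dimensional space of all $\cF$-algebra structures on $V$, and let $\theta_0\in Z$ be the given one. A good product $\mu$ has a structure tensor $\theta\in\theta_0+\fm\otimes Z$. Call a quantity depending on $\mu$ and on $x,y\in\fm\otimes V$ \emph{analytic} if it is obtained by substituting $(\theta,x,y)$ in a fixed convergent power series centered at $(\theta_0,0,0)$.

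We use the analytic dependence of solutions of differential equations on parameters. Each equation below has a solution on $0\le t\le1$ when $x=y=0$, and hence also for nearby parameters.

(a) The lifted derivations define polynomial vector fields on $Z$. By \eqref{eq:flow}, the structure tensors of $\mu^L_{\exp x}$ and $\mu^R_{\exp x}$ are given by their flows, so they are analytic.

(b) Define linear maps $\omega_x,\bar\omega_x$ by
\[
\exp(x+\epsilon v)=(\exp x)(1+\epsilon\omega_xv)=(1+\epsilon\bar\omega_xv)\exp x.
\]
For $g=\exp t(x+sv)$ we have $\partial_tg=g(x+sv)$ and $\partial_sg=gw$ with $w$ primitive. Equating the mixed derivatives at $s=0$ gives
\[
\dot w=v+[w,x]^{\mu^L_g},\qquad w(0)=0,\qquad w(1)=\omega_xv.
\]
By (a), $\omega_x$ is analytic. Since also $\partial_tg=(x+sv)g$, the mirror argument applies to $\bar\omega_x$. Both equal the identity at $x=0$.

(c) Let $\exp_g$ be the exponential of $\mu^L_g$. For $g=\exp x$ put $N(x,y):=\log(g\exp_gy)$. The curve $k=g\exp_g(ty)$ satisfies $\dot k=ky$. Hence $\nu=\log k$ satisfies $\dot\nu=\omega_\nu^{-1}y$ with $\nu(0)=x$, and $N$ is analytic. Note that $N(0,y)=y$.

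(d) Define $\Psi_y$ by $\exp_{1+\epsilon v}(y+\epsilon\Psi_yv)=\exp y$. Multiplying on the left by $1+\epsilon v$ and taking logarithms, we get
\[
N(\epsilon v,y+\epsilon\Psi_yv)=y+\epsilon\bar\omega_y^{-1}v.
\]
So $\Psi_y=\bar\omega_y^{-1}-\partial_1N(0,y)$ is analytic.

(e) Let $g_t=\exp(tx)$ and define $y(t)$ by $\exp_{g_t}y(t)=\exp y$. By \eqref{eq:compose}, $\dot y(t)=\Psi_{y(t)}x$, where $\Psi$ is computed for the good product $\mu^L_{g_t}$. By (a) and (d), $y(1)$ is analytic. Hence so is $F(x,y)=N(x,y(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Let $\cT'$ be the quotient of $\cF$ by $\mathcal B$ and its iterated derivatives. It maps onto $\cT$. It is a web operad with $h=0$, so there is a morphism $\cT\to\cT'$. Both maps preserve the four generators, so they are mutually inverse.

Let $V$ be a finite-dimensional $\cT$-algebra. By Lemma~\ref{lem:conv}, $F$ is a local analytic loop with bialgebra $U(V)$, and it is hexagonal by Proposition~\ref{prop:chern}. In any local analytic loop, $\exp$ is the Taylor series of the analytic chart obtained by solving $\dot g=gx$ from the unit up to time one. In this chart the product is $F$, whose homogeneous components are operations of $\cS$. For a hexagonal loop they depend only on the tangent algebra, which proves uniqueness.

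The identities of $\cT$ are hexagonal by Proposition~\ref{prop:chern}. Conversely, a nonzero element of $\cT[X]$ survives in the free $\cT$-algebra on $X$ truncated above degree $|X|$. This algebra is finite-dimensional, so it is tangent to a hexagonal loop.
\end{proof}

\section{An associative algebra $\cU$ related to the descent algebra}

\subsection{The internal product}
Let $\cU_k$ be the component of the free $\cT$-algebra on $x,y$ of degree $k$ in $x$ and degree one in $y$. Then $\cU:=\bigoplus_{k\ge0}\cU_k$ is a unital associative algebra under
\[
(uv)(x,y):=u(x,v(x,y)).
\]

\begin{remark}
This is the internal product of \cite[Sections 4.1 and 5]{PI} in the following sense. By Proposition~\ref{prop:chern}, the relatively free hexagonal bialgebra on a sequence of divided powers $e_n$ is the enveloping algebra of the free $\cT$-algebra on the elements $z_n$, of degree $n$, defined by $\sum e_n=\exp\sum z_n$. In \cite{PI} this bialgebra is identified with its descent algebra. The internal product $f\circ g$ with a group-like series $g=\sum g_n$ is obtained by substituting $g_n$ for $e_n$ in $f$. For $u\in\cU$ and $m\ge2$, define a series $u^{[m]}$ by
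\[
\exp\bigl(z_1+\epsilon u(z_1,z_m)\bigr)=\exp z_1+\epsilon u^{[m]}.
\]
If $v\in\cU_l$, the substitution attached to $\exp z_1+\epsilon v^{[m]}$ fixes $z_1$ and sends $z_{m+l}$ to $\epsilon v(z_1,z_m)$. Hence $u^{[m+l]}\circ v^{[m]}=(uv)^{[m]}$. From now on we work with $\cU$ directly.
\end{remark}

Consider the elements
\[
p:=[x,y],\qquad a:=(x,x,y),\qquad c:=(y,x,x),\qquad b:=(x,y,x)=-a-c
\]
of $\cU$, and the derivations $L:=L_x$ and $R:=R_x$. In a free $\cT$-algebra, $(x,x,x)$, $L_y(x,x,x)$ and $R_y(x,x,x)$ vanish. Thus (W1)--(W3) give
\begin{equation}\label{eq:U}
Lp=2a+c,\quad Rp=a+2c,\quad Lc=cp,\quad Ra=-ap,\quad [R,L]=\ad b,
\end{equation}
where $(\ad b)u=bu-ub$. Put
\begin{equation}\label{eq:gauge}
\lambda:=L+\tfrac13\ad p,\qquad\rho:=R-\tfrac13\ad p,\qquad u\diamond v:=\tfrac13(2uv+vu).
\end{equation}
Since $[\rho,\lambda]=[R,L]+\frac13\ad(Lp+Rp)$, the system \eqref{eq:U} is equivalent to
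\begin{equation}\label{eq:U2}
\lambda p=2a+c,\quad\rho p=a+2c,\quad\lambda c=c\diamond p,\quad\rho a=-a\diamond p,\quad[\rho,\lambda]=0.
\end{equation}
Finally, let $d:=\lambda a+2a\diamond p=La+ap+pa$.

\subsection{The structure of $\cU$}
Let $\fA$ be the free unital associative algebra on letters $p,a,c,d$ of weights $1,2,2,3$. Define derivations of weight one by
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&p&a&c&d\\ \hline
\lambda&2a+c&d-2a\diamond p&c\diamond p&d\diamond p-3c\diamond a\\
\rho&a+2c&-a\diamond p&d+2c\diamond p&-d\diamond p+3a\diamond c
\end{array}
\end{equation}
and put
\[
r:=apc-cpa+pac-pca-acp+cap.
\]
Let $\fn$ be the ideal generated by the elements $\lambda^i\rho^jr$ with $i,j\ge0$.

\begin{theorem}\label{thm:U}
The natural map $\fA\to\cU$ induces an isomorphism $\fA/\fn\cong\cU$.
\end{theorem}

The proof uses two lemmas. The first produces the relations, and the second will show that there are no others.

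\begin{lemma}\label{lem:r}
On $\fA$, the derivation $[\rho,\lambda]$ kills $p,a,c$ and sends $d$ to $2r$. The ideal $\fn$ is stable under $\lambda$ and $\rho$, and maps to zero in $\cU$.
\end{lemma}

\begin{proof}
The entries $\lambda p,\rho p,\lambda a,\rho a,\lambda c$ of the table hold in both $\fA$ and $\cU$. They give
\begin{align*}
[\rho,\lambda]p&=\rho c-d-2c\diamond p,\\
[\rho,\lambda]a&=\rho d+(\lambda-2\rho)(a\diamond p)=\rho d+d\diamond p-3a\diamond c.
\end{align*}
Using also the entry $\rho c$, we get
\[
[\rho,\lambda]c=(\rho-2\lambda)(c\diamond p)-\lambda d=d\diamond p-3c\diamond a-\lambda d.
\]
In $\fA$ these three expressions vanish. In $\cU$, where $[\rho,\lambda]=0$, they successively force the remaining entries. So $\fA\to\cU$ commutes with $\lambda$ and $\rho$.

In $[\rho,\lambda]d=\rho(d\diamond p-3c\diamond a)+\lambda(d\diamond p-3a\diamond c)$, the terms containing $d$ cancel. What remains is $S(a,c)-S(c,a)$, where
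\begin{align*}
S(a,c)&=3(a\diamond c)\diamond p+6(a\diamond p)\diamond c+3c\diamond(a\diamond p)\\
&=\tfrac13(4acp+10cap+7pac+pca+10apc+4cpa).
\end{align*}
Thus $[\rho,\lambda]d=2r$. It follows that $r$, and hence $\fn$, maps to zero in $\cU$.

The ideal $\fn$ is clearly stable under $\lambda$. Moreover, $[\rho,\lambda]$ maps $\fA$ into the ideal generated by $r$. Moving $\rho$ past $\lambda^i$ then gives $\rho\lambda^i\rho^jr\in\fn$.
\end{proof}

Let $A$ be a unital associative algebra. For $|X|\ge2$ put
\[
\cO(A)[X]:=\Bigl\{f=(f_x)\in A^X\ \Big|\ \sum_xf_x=0\Bigr\}.
\]
For a left $A$-module $W$, let $f$ act on $\RR e\oplus W$ as follows. If the argument $x$ is $w\in W$ and all the others are $e$, the value is $f_xw$. If all arguments are $e$, or at least two lie in $W$, the value is zero. For $f,g$ of degree at least two, composition is given by
\[
(f|_{x=g})_y=\begin{cases}f_xg_y&\text{if $y$ is a variable of $g$},\\0&\text{otherwise}.\end{cases}
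\]
The action on $\RR e\oplus A$ is faithful, so $\cO(A)$ is an operad.

\begin{lemma}\label{lem:O}
Suppose that $A$ has elements $p,a,c$, $b=-a-c$, and derivations $L,R$ satisfying \eqref{eq:U}. Then $\cO(A)$ is a web operad with $h=0$ under
\[
[x_1,x_2]:=(-p,p),\qquad(x_1,x_2,x_3):=(c,b,a),
\]
and $(D_zf)_x:=Df_x$, $(D_zf)_z:=0$ for $D=L,R$.
\end{lemma}

\begin{proof}
The Leibniz rule follows from that of $A$. In the first two relations of (W1), both sides vanish. In the third, the components at $x\in X$ are $[R,L]f_x$ and $bf_x-f_xb$. The components at $w,z$ are zero on the left, and they are $-\sum f_xc=0$ and $-\sum f_xa=0$ on the right.

The nontrivial components of (W2) read $Lp=a-b$ and $Rp=c-b$. Those of (W3) read $Lc=cp$ and $Ra=-ap$.

An alternating element of degree three is zero, because each component is unchanged when the other two variables are exchanged. This gives (W4). A symmetric element has equal components with sum zero, so $h=0$.
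\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Let $A=\fA/\fn$. Lemma~\ref{lem:r} gives a homomorphism $A\to\cU$ whose image is stable under $L$ and $R$. The four operations generate $\cT$ and vanish when all their arguments are $x$. Hence $\cU$ is generated by their values with one argument $y$ and the others $x$. Up to sign, the nonzero values are among $p,a,b,c$ and the first derivatives of $a,b,c$. So the map is onto.

By Lemma~\ref{lem:r}, $A$ satisfies \eqref{eq:U2}, and hence \eqref{eq:U} with $L,R$ defined by \eqref{eq:gauge}. Lemma~\ref{lem:O} then gives a morphism of web operads
\begin{equation}\label{eq:rep}
\cT\longrightarrow\cO(\fA/\fn).
\end{equation}
Evaluation in $\RR e\oplus A$ yields a homomorphism $\cU\to A$, $u\mapsto u(e,1)$. It sends $p,a,c,d$ to the letters of the same name, so it is a left inverse of $A\to\cU$.
\end{proof}

\section{The absence of a finite basis}

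For $n\ge6$, define an expression $r_n(x,y)$ of degree $n$ in the four operations as follows. In $\lambda^{n-6}r\in\fA$ substitute the operators
\[
p=[x,\cdot\,],\quad a=(x,x,\cdot\,),\quad c=(\,\cdot,x,x),\quad d=\langle x,x,x,\cdot\,\rangle+ap+pa,
\]
and apply the result to $y$. By Lemma~\ref{lem:r}, $r_n=0$ is a hexagonal identity.

\begin{theorem}\label{thm:main}
For every $n\ge6$ there is a nilpotent $\cF$-algebra $V_n$ of dimension $n-1$ that satisfies every multilinear hexagonal identity of degree different from $n$, but does not satisfy $r_n=0$.
\end{theorem}

\begin{proof}
Let $\fq$ be the ideal of $\fA$ generated by $a,c,d$. Then $\fq^2$ is spanned by the words with at least two letters other than $p$. By \eqref{eq:table}, $\lambda$ and $\rho$ preserve $\fq$. Since $r\in\fq^2$, we have $\fn\subseteq\fq^2$.

We claim that, for $f\in\fq^2$, the coefficient of $ap^{j+1}c$ in $\lambda f$ is minus the coefficient of $ap^jc$ in $f$. Take a word of $\fq^2$. Differentiating a letter $p$ or $d$ produces only words that contain $d$ or lie in $\fq^3$. For the other letters,
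\[
\lambda a=d-\tfrac43ap-\tfrac23pa,\qquad\lambda c=\tfrac23cp+\tfrac13pc.
\]
So $ap^{j+1}c$ arises only from $ap^jc$, with coefficient $-\frac43+\frac13=-1$. This proves the claim. Put $k=n-5$. Since $apc$ has coefficient $1$ in $r$,
\begin{equation}\label{eq:coef}
\text{the coefficient of $ap^kc$ in $\lambda^{n-6}r$ is $(-1)^n$.}
\end{equation}

Let $W$ be the $\fA$-module with basis $v,u_0,\dots,u_k,v'$ and action
\[
v\xrightarrow{\ c\ }u_0\xrightarrow{\ p\ }u_1\xrightarrow{\ p\ }\cdots\xrightarrow{\ p\ }u_k\xrightarrow{\ a\ }v',
\]
all other actions of letters on basis vectors being zero. A word acts nontrivially only if it is a subword of $ap^kc$. Thus the only word of $\fq^2$ that acts nontrivially is $ap^kc$, which has weight $n-1$.

Define $L,R$ on $\fA$ by \eqref{eq:gauge}, put $b=-a-c$, and define $\cF\to\cO(\fA)$ by sending the four generators to
\[
(-p,p),\qquad(c,b,a),\qquad(0,Lc,Lb,La),\qquad(Rc,Rb,Ra,0).
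\]
This makes $V_n:=\RR e\oplus W$ an $\cF$-algebra of dimension $k+4=n-1$. An operation of degree $m$ has components of weight $m-1$. In particular, all operations of degree greater than $n$ vanish on $V_n$.

Modulo $\fn$, our morphism factors through \eqref{eq:rep}. By Theorem~\ref{thm:lie}, a multilinear hexagonal identity of degree $m$ therefore has all its components in $\fn\subseteq\fq^2$. They have weight $m-1$, so they annihilate $W$ unless $m=n$. On the other hand, for $x=e$ the operators defining $r_n$ act on $W$ as the corresponding letters. By \eqref{eq:coef}, $r_n(e,v)=(-1)^nv'\ne0$.
\end{proof}

\begin{corollary}\label{cor:main}
No finite set of identities characterizes the tangent algebras of hexagonal local analytic loops, even among finite-dimensional nilpotent algebras. The operad $\cT$ is not finitely presented on any finite set of generators.
\end{corollary}

\begin{proof}
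A defining set consists of hexagonal identities. If it is finite, it is equivalent to a finite set of multilinear ones, and $V_n$ satisfies these for large $n$. But $V_n$ is not a tangent algebra of a hexagonal loop. Finite presentability does not depend on the finite generating set.
\end{proof}

In each fixed dimension $m$, finitely many identities suffice, by Theorem~\ref{thm:lie} and Hilbert's basis theorem. For $m\ge5$, Theorem~\ref{thm:main} shows that any such multilinear system contains an identity of degree $m+1$. There is also a geometric consequence.

\begin{corollary}
For every $n\ge6$ there is a local loop on $\RR^{n-1}$, with polynomial multiplication, that satisfies the hexagon condition up to terms of degree at least $n$, and whose $4$-jet is not the $4$-jet of any hexagonal local analytic loop.
\end{corollary}

\begin{proof}
Since $\cS$ is free, $\cS\to\cT$ lifts to $\cF$. This makes $V_n$ a nilpotent $\cS$-algebra. Its four operations are unchanged, because $V_n$ satisfies the hexagonal identities of degree at most four. Take the polynomial loop $\log(\exp x\exp y)$ of $U(V_n)$. By Proposition~\ref{prop:chern}, applied to a free $\cT$-algebra, the linearized homogeneous components of the hexagon condition lie in $\cJ$. They therefore vanish on $V_n$ in degrees below $n$. The $4$-jet of a loop determines its tangent algebra, which here violates $r_n=0$.
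\end{proof}

\begin{remark}
For left or right Bol loops we have $a=0$ or $c=0$, and every term of $r$ vanishes. This explains why the obstruction does not appear for groups, Moufang loops or Bol loops.
\end{remark}

\section{Appendix: the identity $r_6$ and the algebras $V_n$}

The first identity of the family involves only the commutator and the associator:
\begin{align*}
r_6(x,y)={}&(x,x,[x,(y,x,x)])-([x,(x,x,y)],x,x)\\
&+[x,(x,x,(y,x,x))]-[x,((x,x,y),x,x)]\\
&-(x,x,([x,y],x,x))+((x,x,[x,y]),x,x).
\end{align*}
On $W$ we have $La=Ra=-ap$, $Lc=0$ and $Rc=pc$. With $k=n-5$, the nonzero products of basis elements of $V_n$ are therefore
\begin{gather*}
[e,u_i]=-[u_i,e]=u_{i+1}\qquad(0\le i<k),\\
(v,e,e)=-(e,v,e)=u_0,\qquad(e,e,u_k)=-(e,u_k,e)=v',\\
\langle e,e,u_{k-1},e\rangle=-\langle e,e,e,u_{k-1}\rangle=v',\\
\{v,e,e,e\}=-\{e,v,e,e\}=u_1,\qquad\{e,u_{k-1},e,e\}=-\{e,e,u_{k-1},e\}=v'.
\end{gather*}
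In the five-dimensional algebra $V_6$, the first term of $r_6(e,v)$ equals $v'$ and the other five vanish.

\end{document}
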